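# Ghost Busting in Every Sector: The $\mathcal C$ Operator of the Lee Model with Any Number of Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the bare coupling constant of the Lee model is imaginary, the model has a ghost of negative norm. Bender, Brandt, Chen, and Wang constructed a $\mathcal C$ operator that makes this norm positive in the $V/N\theta$ sector, where the ghost is an isolated level. In all higher sectors states of positive and negative norm form overlapping continua, and their construction does not apply. In this paper it is proved that, for small renormalized coupling and a large analytic cutoff, a bounded $\mathcal C$ operator exists in every sector with one heavy particle. The allowed range of parameters does not depend on the number of bosons. In each sector the Hamiltonian is similar, through complete wave operators, to a Hermitian Hamiltonian of free bosons accompanying an $N$, a $V$, or a ghost. The $\mathcal C$ operator is expressed in terms of these wave operators. It is also shown that no $\mathcal C$ operator can be bounded uniformly in the number of bosons.

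## I. Introduction and Brief Review of the Ghost Problem

The Lee model [1] contains two heavy fermions, $V$ and $N$, and a boson $\theta$, coupled through $V\leftrightarrow N+\theta$. The number of heavy particles and the number $n=n_V+n_\theta$ are conserved. With one heavy particle, $n=1$ is the $V/N\theta$ sector, $n=2$ is the $V\theta/N\theta\theta$ sector, and so on. Källén and Pauli [2] found that above a critical value of the renormalized coupling $g$ the bare coupling $g_0$ is imaginary and a state $G$ of negative norm appears. The critical value tends to zero as the cutoff grows.

In this regime the Hamiltonian is $\mathcal{PT}$ symmetric. Following Bender, Brody, and Jones [3], one looks for an operator $\mathcal C$ such that

$$\mathcal C^2=1,\qquad[\mathcal C,\mathcal{PT}]=0,\qquad[\mathcal C,H]=0,\qquad\mathcal{PC}>0.\tag{1}$$

Time evolution is then unitary in the positive inner product $\langle\,\cdot\,,\mathcal{PC}\,\cdot\,\rangle$.

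Bender, Brandt, Chen, and Wang [4] solved (1) for the field theory with $n=1$. Jones [5] found the equivalent Hermitian Hamiltonian, and Shi and Sun [6] gave a biorthogonal construction. Both papers treat the field theory only for $n=1$, and Ref. [6] leaves the higher sectors for future work. The recent all-sector spectral analysis of Ref. [7] concerns a Hermitian, nonrelativistic model.

For $n\ge2$ the $G\theta$ continuum overlaps the $V\theta$ and $N\theta\theta$ continua. Strumia [8] has recently stressed that such degeneracies are the main obstacle to a positive metric. Perturbation theory does not help, because the effective coupling at the ghost energy is of order one however small $g$ is. Nor would a real spectrum suffice, since spectral singularities or threshold resonances can still make the time evolution unbounded.

The purpose of this paper is to solve (1), with bounded $\mathcal C$, for every $n$. We use complex dilation [9], which Weder [10] applied to the Lee model, and Kato's theory of smooth perturbations [11]. We also split the boson field into incoming, virtual, and outgoing parts. A related splitting appears in the input-output pseudomode method for open quantum systems [12].

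In Sec. II we formulate the model and state the result. In Sec. III we study a simplified, scale-covariant model, and in Sec. IV we restore the masses and the cutoff. In Sec. V we prove that the time evolution is bounded. In Sec. VI we construct $\mathcal C$ and discuss the limits of the result.

## II. Higher Sectors of the Lee Model

We take the Hamiltonian of Ref. [4] with one heavy particle and fixed total momentum. Only $s$-wave bosons interact. The other partial waves add a commuting Hermitian term, and $\mathcal C$ can be taken to be the identity on them, so we omit them.

Put $m=m_\theta$, label a boson by its kinetic energy $x=\omega-m$, and subtract $m_N+nm$ from the energy. Let $\mathcal F_n$ be the space of $n$ bosons. The $n$th sector is $\mathcal H_n=\mathcal F_n\oplus\mathcal F_{n-1}$, where the first summand carries a bare $N$ and the second a bare $V$. The Hamiltonian is

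$$H=K+m_0\sigma_+\sigma_-+\kappa\,[\sigma_+a(h)+\sigma_-a^\dagger(h)],\qquad\kappa=\frac{g_0}{2\pi}=\frac{i}{\sqrt\zeta},\quad\zeta>0.\tag{2}$$

Here $K=\int x\,a^\dagger(x)a(x)\,dx$ and $m_0=m_{V_0}-m_N-m$, and $\sigma_+$ turns $N$ into $V$. Both $a(f)$ and $a^\dagger(f)$ are linear in $f$. The form factor is

$$h(x)=\sqrt x\,q(x),\qquad q(x)=(1+2m/x)^{1/4}u(x/\Lambda).\tag{3}$$

We assume that the cutoff function $u$ is analytic for $|\arg x|<\pi$ and positive for $x>0$. In each closed subsector we require $u(x)\to1$ as $x\to0$ and $|u(x)|\le\mathrm{const}\,(1+|x|)^{-2}$. An example is $u(x)=(1+x)^{-2}$.

Up to a fixed sign in each sector, the intrinsic parity of Ref. [4] is $J=1-2\sigma_+\sigma_-$. We use $J$ for $\mathcal P$ in (1). Time reversal $\mathcal T$ is complex conjugation. Thus $H^\dagger=JHJ$ and $[H,J\mathcal T]=0$.

For $n=1$ the bound-state energies $-s$ are the zeros of

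$$F(s)=\zeta(s+m_0)+\int_0^\infty\frac{h(x)^2\,dx}{x+s}.\tag{4}$$

The eigenvector is $\big(-\kappa h/(x+s),\,1\big)$, and its $J$-norm is $-F'(s)/\zeta$. The renormalization conditions are $F(\mu)=0$ and $F'(\mu)=-4\pi^2/g^2$, where $\mu=m_N+m-m_V>0$.

The function $L(s)=F(s)/(s-\mu)$ increases on the positive axis, with $L(\mu)<0$ and $L(\infty)=\zeta$. It therefore has one zero $M>\mu$, which is the ghost, and

$$L(s)=(s-M)\int_0^\infty\frac{h^2\,dx}{(x+\mu)(x+M)(x+s)}.\tag{5}$$

Setting $s=\mu$ gives

$$\frac{4\pi^2}{g^2}=(M-\mu)\int_0^\infty\frac{h^2\,dx}{(x+\mu)^2(x+M)}.\tag{6}$$

As $\Lambda\to\infty$ at fixed $g$, the constant $\zeta=\int h^2(x+\mu)^{-2}dx-4\pi^2/g^2$ becomes positive. By (6), $M$ tends to a finite limit, and this limit tends to infinity as $g\to0$.

Let $\psi_N,\psi_V,\psi_G$ be the physical states, with energies $-s_j=0,-\mu,-M$ and $J$-norms $+1,+1,-1$. Choose their phases so that $J\mathcal T\psi_j=\psi_j$. On the space of free bosons accompanying a label $j\in\{N,V,G\}$, define

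$$H_{\rm as}=K-\mathrm{diag}(0,\mu,M),\qquad J_{\rm as}=\mathrm{diag}(1,1,-1).$$

Let $I$ map $a^\dagger(f_1)\cdots a^\dagger(f_k)|j\rangle$ to $a^\dagger(f_1)\cdots a^\dagger(f_k)\psi_j$. This map is bounded in each sector.

**Theorem.** *There is an $\epsilon_0>0$, depending only on $u$ and $m/\mu$, with the following property. If $m\le\epsilon_0M$ and $M\le\epsilon_0\Lambda$, then in every sector $\mathcal H_n$:*

*(a) $\sup_{t\in\mathbb R}\|e^{-itH}\|<\infty$.*

*(b) The wave operators $\Omega_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}Ie^{-itH_{\rm as}}$ exist, are bounded, and have bounded inverses. They satisfy*

$$H=\Omega_\pm H_{\rm as}\Omega_\pm^{-1},\qquad\Omega_\pm^\dagger J\Omega_\pm=J_{\rm as}.\tag{7}$$

*(c) Equations (1) have the bounded solution*

$$\mathcal C=\mathrm{sgn}(\mathcal C_++\mathcal C_-),\qquad\mathcal C_\pm=\Omega_\pm J_{\rm as}\Omega_\pm^{-1}.\tag{8}$$

By (6), the hypotheses hold for every $g$ below some $g_*>0$ and every $\Lambda$ above some $\Lambda_*(g)$. Neither bound depends on $n$.

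From now on we use units in which $M=1$. We hold $m/\mu$ fixed and put $\epsilon=\max(m,1/\Lambda)$.

To begin the proof we dilate the boson energies. Replace $K$ by $e^{-\vartheta}K$ and $h(x)$ by $e^{-\vartheta/2}h(e^{-\vartheta}x)$. The resulting family is analytic for $|\mathrm{Im}\,\vartheta|<\pi$, and real shifts of $\vartheta$ are unitary transformations. For $\vartheta=i\phi$ with $0<\phi<\pi$, we denote the Hamiltonian by $H_\phi$ and the form factor by

$$h_\phi(x)=e^{-i\phi}\sqrt x\,q_\phi(x),\qquad q_\phi(x)=q(e^{-i\phi}x).$$

The operator $H_\phi$ equals its own transpose. The spectral parameter satisfies $\mathrm{Im}\,z\ge0$ unless stated otherwise. Then

$$|e^{-i\phi}k-z|\ge c_\phi(k+|z|)\qquad(k\ge0).\tag{9}$$

Write $s=e^{-i\phi}K-z$, $R_0=s^{-1}$, $a=a(h_\phi)$, and $a^T=a^\dagger(h_\phi)$. Eliminating the $N$ component gives

$$(H_\phi-z)^{-1}=\begin{pmatrix}R_0&0\\0&0\end{pmatrix}+\zeta\begin{pmatrix}-\kappa R_0a^T\\1\end{pmatrix}T^{-1}\begin{pmatrix}-\kappa aR_0&1\end{pmatrix}.\tag{10}$$

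Here $T=\zeta(s+m_0)+aR_0a^T$ acts on $\mathcal F_{n-1}$. For $z\ne0$, $H_\phi-z$ is invertible exactly when $T$ is. Normal ordering and a contour rotation give

$$T=F(s)+X,\qquad X=\iint h_\phi(x)h_\phi(y)\,a^\dagger(y)\frac1{e^{-i\phi}\Sigma-z}\,a(x)\,dx\,dy,\tag{11}$$

where $\Sigma=K+x+y$. Values of $F$ on its cut are taken from below. The exchange term $X$ is bounded in each sector because $h_\phi(x)h_\phi(y)/(x+y)$ is square integrable. It vanishes for $n=1$.

We need a bound on $X$ that does not grow with $n$. (Bounds of this kind are known for contact interactions and Nelson-type models; see Ref. [13].) For a state $\xi$ with at least one boson, put $\xi(x)=\sqrt{x/(K+x)}\,a(x)\xi$. Then $\int\|\xi(x)\|^2dx=\|\xi\|^2$. For $W=K+d$ with $d\ge0$, we have

$$\langle\xi',W^{-1/2}XW^{-1/2}\xi\rangle=\iint\langle\xi'(y),\mathsf k(x,y;K)\,\xi(x)\rangle\,dx\,dy,$$

$$\mathsf k=\frac{e^{-2i\phi}q_\phi(x)q_\phi(y)}{e^{-i\phi}\Sigma-z}\left[\frac{K+x}{K+x+d}\cdot\frac{K+y}{K+y+d}\right]^{1/2}.\tag{12}$$

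Hence $\|W^{-1/2}XW^{-1/2}\|$ is at most the supremum, over numbers $K\ge0$, of the norm of the kernel $\mathsf k$ on $L^2(\mathbb R_+)$.

## III. Scale-Covariant Lee Model

Formally setting $\epsilon=0$ gives $q=1$ and $F(s)=s\log s$. We use the resulting operator $T^0$ only as a quadratic form on states of bounded $K$. With $w=-e^{i\phi}z$,

$$e^{i\phi}T^0(z)=(K+w)\,[\log(K+w)-i\phi]+X^0(w),\tag{13}$$

$$X^0(w)=\iint\sqrt{xy}\;a^\dagger(y)(\Sigma+w)^{-1}a(x)\,dx\,dy.$$

The term $-i\phi$ comes from the logarithmic breaking of scale invariance. It provides the definite sign on which the proof rests.

The kernel $1/(x+y)$ has norm $\pi$ by Hilbert's inequality. So (12) gives $\|K^{-1/2}X^0(w)K^{-1/2}\|\le\pi$ for $\mathrm{Re}\,w\ge0$. By Cauchy's estimates, the Taylor remainders of $X^0$ about any $r>0$ are also bounded relative to $K$. Writing $(\Sigma+r)^{-1}=\int_0^\infty e^{-t(\Sigma+r)}dt$ shows that

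$$X^0(r)\ge0,\qquad X^{0\prime}(r)\le0.$$

All constants in this section are independent of $n$, and $\langle\cdot\rangle$ denotes the expectation value in an arbitrary state.

**For each $z_0\ne-1$ there are an angle $\phi$ and a constant $c>0$ such that**

$$|\langle T^0(z_0)\rangle|\ge c\,\langle K+|z_0|\rangle.\tag{14}$$

Put $r=|z_0|$. There are four cases, and the error terms may depend on $r$.

1. If $z_0=-re^{-i\beta}$ with $0<\beta<\pi$, take $\phi=\beta$. Then $w=r$, and (13) gives $-\mathrm{Im}(e^{i\phi}T^0)=\phi(K+r)$. For $z_0=0$ this holds with any $\phi$.

2. If $z_0=r>0$, take $\phi=\pi-\beta$ with $\beta$ small. Then $w=re^{-i\beta}$, and $-\mathrm{Im}(e^{i\phi}T^0)\ge[\phi-O(\beta)](K+r)$.

3. If $z_0=-r$ with $r>1$, take $\phi$ small. Then $\mathrm{Re}(e^{i\phi}T^0)\ge[\log r-O(\phi)](K+r)$.

4. If $z_0=-r$ with $0<r<1$, take $\phi$ small and expand (13) with $w=re^{i\phi}$:
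$$-\mathrm{Im}(e^{i\phi}T^0)=\phi\left[K+r-r\big(1+\log(K+r)\big)-rX^{0\prime}(r)\right]+O(\phi^2)(K+r).$$
Since $1+\log y\le y$, the bracket is at least $(1-r)(K+r)$.

This proves (14).

The point $z=-1$ is the ghost threshold, and there we need a uniform estimate. Let $\phi\le\pi/8$ and $|z+1|\le\phi^2$. Then $s=|s|e^{-i\beta}$ with $0\le\beta\le\pi/8$ and $|s|\ge0.84+0.92K$. Since $\beta\cot\beta>0.94$,

$$-\mathrm{Im}(s\log s)=|\mathrm{Im}\,s|\,(\log|s|+\beta\cot\beta)\ge K\log(2+K)\sin\phi.$$

Also $w=1+i\phi+O(\phi^2)$, so

$$-\mathrm{Im}[e^{-i\phi}X^0(w)]=\phi\,[X^0(1)-X^{0\prime}(1)]+O(\phi^2)K\ge-O(\phi^2)K.$$

Thus, for a sufficiently small fixed angle $\phi_0$, the quantity $|\langle T^0\rangle|$ controls $\langle K\log(2+K)\rangle$. Because $T^0=-z\log(-z)+O(K\log(2+K))$, it also controls $|z+1|$. We conclude that

$$|\langle T^0(z)\rangle|\ge c\,\langle K+|z+1|\rangle\qquad(\phi=\phi_0,\ |z+1|\le\phi_0^2).\tag{15}$$

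## IV. Lee Model with Masses and a Cutoff

For $z\ne-1,-\mu$ define

$$d=\mathrm{dist}(z,\{-1,-\mu\}),\qquad W=K+d,\qquad\widehat T=W^{-1/2}TW^{-1/2},\qquad\widehat X=W^{-1/2}XW^{-1/2}.$$

In the closed lower half-plane $F$ is continuous and grows linearly. Its only zeros are the simple zeros $\mu$ and $1$, because $\mathrm{Im}\,L\ne0$ off $[0,\infty)$. So for fixed parameters $|F(s)|$ is comparable to $W$, and $\widehat T$ is bounded.

### A. An estimate uniform in the number of bosons

We first bound $\widehat X$. The square root in (12) is at most $\Sigma/(\Sigma+d)$, and $\max(|z|,d)\ge\mu/2$. By (9),

$$|\mathsf k|\le\mathrm{const}\,\frac{[1+(m/x)^{1/4}]\,[1+(m/y)^{1/4}]}{x+y+\mu/2}.$$

After rescaling by $\mu$, this kernel depends only on $m/\mu$. One of its four terms is bounded by Hilbert's kernel, and the other three are Hilbert–Schmidt. Therefore

$$\|\widehat X\|\le c_1,\tag{16}$$

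where $c_1$ depends on $\phi$ but not on $n$, $z$, or $\epsilon$.

Next we estimate $L$. In (5), rotate the contour to the negative imaginary axis. There $h^2/(x+\mu)$ is bounded uniformly in $\epsilon$ and tends to $1$ as $\epsilon\to0$. Dominated convergence gives, for each $\delta\in(0,1)$,

$$\frac{L(s)}{s-1}\to\frac{\log s}{s-1}\quad\text{uniformly for }\delta\le|s|\le1/\delta,\ \mathrm{Im}\,s\le0.\tag{17}$$

The same contour gives

$$|L(s)-L(|s|)|\le\mathrm{const}\int_0^\infty\frac{|s|\,dy}{(y+|s|)^2}=\mathrm{const}.$$

Since $L$ increases on the positive axis, it follows that for small $\epsilon$

$$|L(s)|\ge\log(1/\delta)-c_2\qquad\text{if }|s|<\delta\text{ or }|s|>1/\delta,\tag{18}$$

with $c_2$ independent of $\delta$.

Now fix a point $z_0$ of the closed upper half-plane, allowing $z_0=\infty$. Take the angle supplied by Sec. III, using $\phi_0$ for $z_0=0,-1,\infty$. Let $P$ be the spectral projection of $K$ on which $\delta\le|s|\le1/\delta$.

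On the range of $1-P$, (9) and (18) give $|F(s)|\ge\lambda W$, where $\lambda=c_\phi[\log(1/\delta)-c_2]$.

On the range of $P$ we claim that

$$|\langle\xi,\widehat T\xi\rangle|\ge c\|\xi\|^2,$$

with $c$ independent of $\delta$ and $n$. The claim is for $z$ close to $z_0$ and $\epsilon$ small, where both conditions may depend on $\delta$. For $z_0=\infty$ we have $P=0$. Otherwise we compare $T(z)$ with $T^0(z_0)$, or with $T^0(z)$ if $z_0=-1$.

- By (17), the diagonal terms differ by $o(1)W$. For $z_0=-1$ this uses $|s-1|\le W$. In the other cases $W$ is bounded below on the range of $P$.
- For the exchange terms, $P$ confines $x$ and $y$ in (12) to a bounded square and keeps the denominator away from zero. The kernels then differ by at most $c_\delta(|q_\phi(x)q_\phi(y)-1|+|z-z_0|)$. This is small in Hilbert–Schmidt norm, since $q_\phi\to1$ in $L^2_{\rm loc}$.

The claim now follows from (14) and (15). For $z_0=0$ we also use that $W\le2K$ on the range of $P$ once $|z|+\mu\le\delta/2$.

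If $\widehat T\xi=f$, these two bounds and (16) give

$$\lambda\|(1-P)\xi\|\le\|f\|+c_1\|\xi\|,\qquad c\|P\xi\|\le\|f\|+c_1\|(1-P)\xi\|.$$

Choose $\delta$ so that $\lambda>2c_1(1+c_1/c)$. Then $\|\xi\|\le\mathrm{const}\,\|f\|$. Since $\widehat T$ equals its transpose, it is invertible.

Finitely many of these neighborhoods cover the compactified half-plane, and this fixes $\epsilon_0$. We also take $\epsilon_0$ so small that $-\mu$ lies inside the neighborhood of $0$. **Thus, for $\epsilon\le\epsilon_0$, every $z\ne-1,-\mu$ has an angle $\phi$ for which**

$$\|\widehat T^{-1}\|\le\mathrm{const}\quad\text{for all }n.\tag{19}$$

**Near $0$, $-\mu$, $-1$, and $\infty$ this angle is $\phi_0$.**

### B. Passing to a single angle

From here on constants may depend on $n$ and on all parameters, and we write $\lesssim$ for inequalities up to such constants. Let $\mathbb U$ be the closed upper half-plane without the points $0,-\mu,-1$. We show by induction on $n$ that $H_\phi-z$ is invertible for all $z\in\mathbb U$ and all $\phi\in(0,\pi)$. The case $n=0$ is trivial.

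We first prove that $H_\phi-z$ is Fredholm, using a pull-through compactness argument like that of Ref. [14]. Suppose that $\Psi_k\to0$ weakly and $(H_\phi-z)\Psi_k\to0$ in norm. The commutation relations give

$$(H_\phi+e^{-i\phi}x-z)\,a(x)\Psi_k=a(x)(H_\phi-z)\Psi_k-\kappa h_\phi(x)\sigma_-\Psi_k.$$

The points $z-e^{-i\phi}x$ lie in $\mathbb U$. So, by induction, $\mathcal R(x)=(H_\phi+e^{-i\phi}x-z)^{-1}$ exists on $\mathcal H_{n-1}$ and is continuous in $x$. It is bounded for large $x$ by (9) and a Neumann series. Therefore

$$a(x)\Psi_k=-\kappa h_\phi(x)\mathcal R(x)\sigma_-\Psi_k+o(1)\quad\text{in }L^2(dx).$$

Approximate $h_\phi\mathcal R$ within $\eta$, in $L^2$ operator norm, by a function with finitely many steps. The indicator functions of these steps span a finite-dimensional one-boson space. The expected number of bosons of $\Psi_k$ outside this space is $O(\eta^2)+o(1)$. So $\Psi_k$ lies within $O(\eta)+o(1)$ of a fixed finite-dimensional subspace, and weak convergence implies $\Psi_k\to0$ in norm.

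It follows that $H_\phi-z$ has closed range and a finite-dimensional kernel. Being equal to its transpose, it is Fredholm of index zero. By (19) it is injective, and hence invertible, at one angle.

An analytic Fredholm family on a connected domain that is invertible at one point is invertible outside a discrete set. In the strip $0<\mathrm{Im}\,\vartheta<\pi$ the exceptional set is also invariant under real shifts of $\vartheta$, so it is empty. This completes the induction.

We now fix $\phi=\phi_0$. The points not covered by (19) at this angle lie in a compact subset of $\mathbb U$. There $T^{-1}$ is bounded, and

$$T^{-1}=F^{-1}-F^{-1}XF^{-1}+F^{-1}XT^{-1}XF^{-1}.$$

Consequently

$$\|W^{1/2}T^{-1}W^{1/2}\|\lesssim1\qquad(z\in\mathbb U).\tag{20}$$

### C. Decay of the dilated evolution

Put

$$b(\eta)=\eta^{-1/4}(1+\eta)^{-3/4},\qquad D(z)=\mathrm{dist}(z,\{0,-\mu,-1\}).$$

The function $b$ is decreasing and square integrable. Since $|h_\phi|^2\lesssim\sqrt x$ at threshold, the Schwarz inequality gives

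$$\|aW^{-1/2}\|\lesssim1,\qquad\|a(K+\eta)^{-1}\|\lesssim\|h_\phi/(x+\eta)\|_2\lesssim b(\eta).$$

Hence (20) implies $\|T^{-1}\|\lesssim1/d$ and $\|aT^{-1}a^T\|\lesssim1$.

We also have $\|aT^{-1}\|\lesssim b(d)$. Away from $-1$ and $-\mu$ this is immediate. Near these points the denominator in (11) is bounded below, so the same Schwarz inequality gives $\|W^{-1/2}XW^{-1}\|\lesssim b(d)$. The bound then follows from

$$aT^{-1}=aF^{-1}-(aT^{-1}W^{1/2})(W^{-1/2}XF^{-1}).$$

Define $B=\sigma_-a$, whose transpose is $B^T=\sigma_+a^T$, and let $R(z)=(H_\phi-z)^{-1}$. Substituting these bounds in (10), we obtain on $\mathbb U$

$$\|R(z)\|\lesssim1/D(z),\tag{21}$$

$$\|BR(z)\|+\|R(z)B^T\|\lesssim b(D(z)),\qquad\|BR(z)B^T\|\lesssim1.\tag{22}$$

For $t\ge0$, $S(t)=e^{-itH_\phi}$ is an analytic semigroup. A Neumann series extends (21) to $\mathrm{Im}\,z\ge-cD(\mathrm{Re}\,z)$ for some $c>0$. Write $S(t)$ as the Cauchy integral of $e^{-itz}R(z)$ along $z=E+i[1/t-cD(E)]$. This gives

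$$\|S(t)\|\lesssim\int_{-\infty}^\infty\frac{e^{-ctD(E)}}{D(E)+1/t}\,dE\lesssim1.\tag{23}$$

We now find the real eigenvalues of $H_\phi$ for $n\ge1$. Let $(\psi,\chi)$ be an eigenvector with eigenvalue $E\in\{0,-\mu,-1\}$, and put $z=E+i\eta$. By (10),

$$\chi=-i\eta\,\zeta\,T^{-1}(\chi-\kappa aR_0\psi).$$

If $E=0$, the right side is $O(\eta^{3/4})$. Otherwise (20) gives

$$\|\chi\|\lesssim\|\eta^{1/2}(K+\eta)^{-1/2}(\chi-\kappa aR_0\psi)\|.$$

For $n\ge2$ this tends to zero, because $K$ has no kernel on $\mathcal F_{n-1}$. In both cases $\chi=0$, and then $\psi=0$. So the only eigenvectors with real eigenvalue, in all sectors, are the three dilated physical states $\psi_j^\phi$.

Finally we use the following standard theorem [15]. If a bounded semigroup on a Hilbert space has a generator with countable spectrum on the imaginary axis, then every vector is the sum of two parts. One lies in the closed span of the eigenvectors with imaginary eigenvalue, and the orbit of the other tends to zero. Thus, for every $\Psi$ there are numbers $\gamma_j$ with

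$$S(t)\Psi=\sum_{j=N,V,G}\gamma_j\,e^{is_jt}\psi_j^\phi+o(1)\qquad(t\to\infty).\tag{24}$$

## V. Time Evolution

A general state cannot be dilated, so (23) does not directly bound $e^{-itH}$. We therefore dilate only those bosons that are both emitted and reabsorbed.

Attach two further boson fields $a_1$ and $a_2$, with kinetic energies $K_1,K_2$ and number operators $N_1,N_2$. Define

$$\widetilde H=\widetilde H_0+\kappa\sigma_+a_1(h)+\kappa\sigma_-a_2^\dagger(h),\qquad\widetilde H_0=K_1+H_\phi+K_2.$$

We restrict the conserved total excitation number to the value $n$.

Let $\iota$ relabel all bosons of a physical state as type 1. Let $\pi$ project the dilated field onto its vacuum and then replace $a_1^\dagger$ and $a_2^\dagger$ by $a^\dagger$. Both maps are bounded, and

$$e^{-itH}=\pi\,e^{-it\widetilde H}\,\iota\qquad(t\ge0).\tag{25}$$

To prove (25), expand both sides in powers of $\kappa$. The series converge in norm, since the couplings are bounded and the free evolutions are contractions. Now apply Wick's theorem. On the left, each annihilation operator absorbs either an initial boson or a boson emitted earlier. Each emitted boson is either reabsorbed or survives. On the right, initial absorptions are produced by $a_1$, surviving bosons by $a_2^\dagger$, and reabsorptions by the dilated field. The reabsorption factors agree by Cauchy's theorem:

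$$\int h^2e^{-i\tau x}dx=\int h_\phi^2\exp(-i\tau e^{-i\phi}x)\,dx\qquad(\tau\ge0).$$

Thus the two series agree term by term.

### A. Removing the linear couplings

The couplings through $\sigma_\pm$ do not decay in time, because $V$ and $G$ are stable. We remove them by a similarity transformation.

Let $|V_0\rangle$ be the bare $V$ state. The vector $v(x)=-\kappa h(x)R(x)|V_0\rangle$ has $V$ and $N$ components

$$k(x)=-\frac{\kappa\zeta h(x)}{F(-x)},\qquad l(x,y)=-\frac{\kappa k(x)h_\phi(y)}{e^{-i\phi}y-x}.$$

Put $k_1(x)=\int h_\phi(y)l(x,y)\,dy$. Since $|F(-x)|$ is comparable to $1+x$, the functions $k$, $xk$, and $k_1$ lie in $L^2\cap L^\infty$, and $l$ is square integrable. They satisfy

$$(m_0-x)k+\kappa k_1+\kappa h=0,\qquad(e^{-i\phi}y-x)\,l=-\kappa k\,h_\phi.\tag{26}$$

With $\alpha=a_1(k)$, define the bounded nilpotent operator

$$A=\alpha\sigma_++\iint l(x,y)\,a^\dagger(y)a_1(x)\,dx\,dy.$$

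Conjugation $O\mapsto e^{-A}Oe^A$ leaves $\sigma_+$, $a^T$, and $a_1$ fixed. It acts on the other operators by

$$\sigma_-\mapsto\sigma_-+\alpha J-\alpha^2\sigma_+,\qquad a\mapsto a+a_1(k_1),$$

$$K_1+e^{-i\phi}K\mapsto K_1+e^{-i\phi}K-a_1(xk)\sigma_+-\kappa\alpha a^T.$$

The terms proportional to $a_1\sigma_+$ cancel by (26), and so do those proportional to $\alpha a^T$. What remains is

$$e^{-A}\,[\widetilde H_0+\kappa\sigma_+a_1(h)]\,e^A=\widetilde H_0-\kappa B^T(2\sigma_-+\alpha)\alpha.\tag{27}$$

The other coupling becomes $\kappa a_2^\dagger(h)[\sigma_-+(J-\alpha\sigma_+)\alpha]$.

Let $A'$ be the transpose of $A$ with type 1 replaced by type 2, and put $\alpha'=a_2^\dagger(k)$. The transpose of (27) is

$$e^{A'}[\widetilde H_0+\kappa\sigma_-a_2^\dagger(h)]e^{-A'}=\widetilde H_0-\kappa\alpha'(2\sigma_++\alpha')B.$$

Moreover, $A'$ commutes with $\alpha$ and $a_2^\dagger$, and

$$e^{A'}B^Te^{-A'}=[a^T+a_2^\dagger(k_1)]\,(\sigma_++\alpha'J-\alpha'^2\sigma_-).$$

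With $\Xi=e^Ae^{-A'}$ we therefore obtain a finite sum

$$\Xi^{-1}\widetilde H\,\Xi=\widetilde H_0+\sum_jY_jO_jZ_j.\tag{28}$$

Each $O_j$ is bounded. Each $Y_j$ is $B^T$ or $a_2^\dagger(f)$, and each $Z_j$ is $B$ or $a_1(f)$, with $f\in L^2\cap L^\infty$. Every term of the sum strictly lowers $N_1-N_2$. Hence the Dyson series for (28) terminates after at most $2n$ steps.

### B. Bounding the Dyson series

Let $\widetilde S(t)=e^{-it\widetilde H_0}$, which is uniformly bounded by (23). For every $Y$ and $Z$ in (28), the following three maps are bounded, uniformly in $t$ in the second case:

1. $\Psi\mapsto Z\widetilde S(\cdot)\Psi$, from states to $L^2(\mathbb R_+)$.
2. $\Phi\mapsto\int_0^t\widetilde S(t-\tau)Y\Phi(\tau)\,d\tau$, from $L^2(\mathbb R_+)$ to states.
3. $\Phi\mapsto\int_0^{\,\cdot}Z\widetilde S(\cdot-\tau)Y\Phi(\tau)\,d\tau$, on $L^2(\mathbb R_+)$.

For the first map with $Z=B$, use Plancherel's theorem, (22), and the square integrability of $b$. With $Z=a_1(f)$, use (23) and

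$$\int dt\,\Big\|\int f(x)e^{-itx}a_1(x)\Psi\,dx\Big\|^2\le2\pi n\|f\|_\infty^2\|\Psi\|^2.$$

The second statement follows from the first by transposition.

For the third, Plancherel's theorem reduces the claim to a bound on $Z(\widetilde H_0-z)^{-1}Y$ that is uniform for $\mathrm{Im}\,z>0$. Spectator bosons of types 1 and 2 only shift $z$ by a real number. Up to factors of $\sqrt n$, we must bound the four operator-valued kernels

$$BR(z)B^T,\qquad f(x)R(z-x)B^T,\qquad f'(y)BR(z-y),\qquad f(x)f'(y)R(z-x-y).$$

The first is bounded by (22). The norms of the second and third are square integrable in $x$ and $y$, again by (22). For the last, write

$$R(z-x-y)=i\int_0^\infty e^{it(z-x-y)}S(t)\,dt.$$

This kernel is a multiplication operator between two Fourier transforms, so its norm is at most $2\pi\sup_t\|S(t)\|$.

Let $\widetilde U(t)$ be the evolution generated by (28). Each nontrivial term of its finite Dyson series is a composition of these three maps and the operators $O_j$. So $\widetilde U(t)$ is uniformly bounded, and each $Z_j\widetilde U(\cdot)\Psi$ lies in $L^2(\mathbb R_+)$. Duhamel's formula and the second map then give

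$$\sup_{t\ge t_0}\|\widetilde U(t)\Psi-\widetilde S(t-t_0)\widetilde U(t_0)\Psi\|\to0\qquad(t_0\to\infty).\tag{29}$$

By (25), $e^{-itH}=\pi\,\Xi\,\widetilde U(t)\,\Xi^{-1}\iota$ is uniformly bounded for $t\ge0$. Negative times follow from $e^{itH}=J(e^{-itH})^\dagger J$. **This proves part (a) of the theorem.**

## VI. Construction of the $\mathcal C$ Operator

We first show that the wave operators exist. We have

$$[H,a^\dagger(f)]=a^\dagger(xf)+\kappa\sigma_+\int hf\,dx.$$

For $f\in C_c^\infty(0,\infty)$, the function $\int hfe^{-itx}dx$ is integrable in $t$. By (a), the time derivative of $e^{itH}Ie^{-itH_{\rm as}}\Phi$ is therefore integrable for a dense set of $\Phi$. Hence $\Omega_\pm$ exist, are bounded, and intertwine $H_{\rm as}$ and $H$.

The evolution preserves the $J$ inner product. The overlaps of the freely moving bosons with the bosons in $\psi_j$ vanish as $|t|\to\infty$. This gives $\Omega_\pm^\dagger J\Omega_\pm=J_{\rm as}$. In particular, $\Omega_\pm$ are bounded below and have closed range.

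Next we show that the range of $\Omega_+$ is dense. Fix $\Psi$ and $\eta>0$. By (29) and (24), for large $t$ the state $e^{-itH}\Psi$ is within $\eta$ of

$$\pi\,e^Ae^{-A'}\sum_je^{-it(K_1+K_2-s_j)}\,\Phi_j\otimes\psi_j^\phi,\tag{30}$$

where the $\Phi_j$ are fixed states of bosons of types 1 and 2. The kernel of $A$ is square integrable, and $a_1(f)e^{-itK_1}\to0$ strongly. So $e^A$ may be replaced by $1$ in (30).

We have $A'\psi_N^\phi=0$. For $j=V,G$, temporarily normalize the bare $V$ component of $\psi_j^\phi$ to $1$. Then

$$v(x)^T\psi_j^\phi=-\kappa h(x)\langle V_0|R(x)\psi_j^\phi\rangle=\frac{\kappa h(x)}{x+s_j},$$

and so

$$e^{-A'}\psi_j^\phi=\psi_j^\phi-a_2^\dagger\Big(\frac{\kappa h}{x+s_j}\Big)\psi_N^\phi.$$

The map $\pi$ turns this into the undilated eigenvector $\psi_j$ given after (4). Thus (30) equals $Ie^{-itH_{\rm as}}\Phi+o(1)$ for a fixed $\Phi$. Applying $e^{itH}$ and using (a), we get $\|\Psi-\Omega_+\Phi\|\lesssim\eta$.

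So $\Omega_+$ is invertible. Since $J\mathcal T\,\Omega_+=\Omega_-\mathcal T$, so is $\Omega_-$. **This proves part (b).** In particular, for $n\ge2$ the spectrum is the half-line $[-M,\infty)$ and there are no eigenvalues.

We now verify (8). The operators $\mathcal C_\pm$ commute with $H$, and $J\mathcal T$ interchanges them. By (7),

$$J\mathcal C_\pm=(\Omega_\pm\Omega_\pm^\dagger)^{-1}>0.$$

So $\Delta=\mathcal C_++\mathcal C_-$ commutes with $e^{itH}$ and with $J\mathcal T$, and $J\Delta$ is positive with a bounded inverse. In the equivalent inner product $\langle\,\cdot\,,J\Delta\,\cdot\,\rangle$, the operator $\Delta$ is self-adjoint and invertible.

Therefore $\mathcal C=\Delta|\Delta|^{-1}$ is a norm limit of real polynomials in $\Delta$. It commutes with $e^{itH}$ and $J\mathcal T$, and its square is $1$. Finally, $J\mathcal C=(J\Delta)|\Delta|^{-1}$ is positive. **This proves part (c).**

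Writing $J\mathcal C=e^{-Q}$ gives the customary form $\mathcal C=e^QJ$, with $Q$ bounded and Hermitian. For $n=1$, both $\mathcal C_\pm$ equal $-1$ on the ghost and $+1$ on its $J$-orthogonal complement. So (8) reduces to the operator of Ref. [4].

**The bound on $\mathcal C$ cannot be made uniform in $n$.** Any solution of (1) satisfies $\|J\mathcal C\|=\|(J\mathcal C)^{-1}\|=\|\mathcal C\|$, and hence $\|e^{-itH}\|\le\|\mathcal C\|$.

On $\mathcal H_n$, the Hermitian operator $H_I=\sigma_+a(h)+\sigma_-a^\dagger(h)$ has norm $\sqrt n\,\|h\|$, and this is its largest eigenvalue. In the interaction picture $h$ acquires the phases $e^{\pm it(x-m_0)}$. For $0\le t\le\tau/\sqrt n$ these change $H_I/\sqrt n$ by $o(1)$ in norm. Therefore

$$\lim_{n\to\infty}\big\|e^{-i\tau H/\sqrt n}\big\|_{\mathcal H_n}=\exp\big(\tau\|h\|/\sqrt\zeta\big).$$

Since $\tau$ is arbitrary, $\|\mathcal C\|_{\mathcal H_n}\to\infty$ for every choice of $\mathcal C$, at any imaginary $g_0$. The physical Hilbert space must thus be formed sector by sector, as the direct sum of the $\mathcal H_n$ with their $\mathcal{CPT}$ norms. On that space the time evolution is unitary.

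The theorem has further limits. We have not computed $\epsilon_0$, and we make no claim about larger $g$, several heavy particles, or bounds on $\mathcal C$ that are uniform in $\Lambda$.

The theorem also does not remove the transitions between $V\theta$ and $G\theta$ states found by Källén and Pauli [2]. By (7), the scattering matrix $\Omega_+^{-1}\Omega_-$ preserves $J_{\rm as}$. It preserves the positive free-particle norm as well exactly when $\mathcal C_+=\mathcal C_-$, that is, when no such transitions occur. What the theorem establishes is that, despite these transitions, every sector with one heavy particle has a complete set of scattering states and a conserved positive inner product.
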